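\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\heat}{\mathsf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
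\DeclareMathOperator{\Interp}{Interp}

\title[A short proof for the fractional PAM]{A short proof of the
construction and discrete approximation of the renormalized fractional
parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deya recently proved that the renormalized partition field of a directed
polymer in a fractional Gaussian environment and the renormalized
solutions of the mollified parabolic Anderson equation have a common
limit, locally uniformly and with all moments. We give a short proof of
the complete theorem. At a fixed spatial frequency, the centered
self-intersection of a simple random walk and the mutual intersection of
two walks are quadratic forms in martingale differences of modulus one.
A single estimate on these forms controls the high frequencies of both
models, and the low frequencies are compared directly. No local time,
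dyadic decomposition or $\mathcal S$-transform is needed. The argument
also gives a polynomial rate, and it applies whenever $H_0>\frac12$,
$H_0+H_1>1$ and $2H_0+H_1<2$, which allows spatial indices $H_1<\frac12$.
\end{abstract}
\maketitle

\part{Introduction and main results}

\section{Introduction}

\subsection{Directed polymers in an environment with memory}

The partition function of a directed polymer is a lattice version of a
Feynman-Kac formula. When the disorder is weak and space and time are
scaled diffusively, one therefore expects it to approach a solution of
the heat equation with a random potential. For independent disorder this
is a theorem of Alberts, Khanin and Quastel \cite{AKQ}.

Correlations in time create a new difficulty. The variance of the energy
collected by a path now depends on the path, and it is a weighted count
of self-intersections. If the noise is rough, the mean of this count
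diverges. A deterministic counterterm compensates for the mean, but the
fluctuations stay in the exponent and their exponential moments have to
be controlled.

\subsection{The model and the main result}

Let $\dot W$ be a fractional noise with Hurst indices $H_0$ in time and
$H_1$ in space. We consider two approximations of the formal equation
\[
 \partial_tU=\tfrac12\Delta U+U\dot W-\infty\,U,\qquad U_0\equiv1,
\]
on the real line: the classical solution $U^\varepsilon$ for a mollified
noise, and the partition field $\mathsf Z^N$ of a simple random walk.
Each carries its own counterterm. Under the conditions
\begin{equation}\label{eq:old-range}
 H_0>\tfrac12,\qquad \tfrac12\le H_1<1,\qquad 2H_0+H_1<2,
\end{equation}
Deya \cite[Theorem~2.1]{Deya} proved that both converge to the same
continuous field. Our purpose is to give a much shorter proof of this
result, which is restated as Theorem~\ref{thm:main}. With no extra work,
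the condition $H_1\ge\frac12$ is relaxed to $H_0+H_1>1$, and the
convergence comes with a rate (Theorem~\ref{thm:rate}). Rates and the
case $H_1<\frac12$ are both left open in \cite[Section~2.4]{Deya}.

\subsection{Related work}

For smoother noises no counterterm is required. Hu, Nualart and Song
\cite{HNS} proved a Feynman-Kac formula in that regime, and Rang, Song
and Wang \cite{RSW} obtained polymer limits. Chen, Deya, Ouyang and
Tindel constructed the renormalized solution for $2H_0+H_1>\frac53$ with
regularity structures \cite{CDOT}, and studied its moments in
\cite{CDOTm}.

The closest work is \cite{Deya}, which contains the only earlier proof of
the theorem that we know. There, the centered self-intersection is built
from dyadic blocks, once for Brownian motion and once for the walk.
Joint invariance principles are proved for one and for two paths, using
a strong approximation of local times, and the limit is identified by
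its $\mathcal S$-transform. Increment bounds are then derived for each
model. The cases $H_1=\frac12$ and $H_1>\frac12$ need different
arguments, and so do even and odd lattice displacements.

We use no result of \cite{Deya}, but we keep several of its ideas: the
realization of the lattice environment by cell averages of the noise,
the exact expressions for the two deterministic remainders, the use of
hypercontractivity for increments, and the way the limit is matched with
\cite{CDOT}. The factorization of the Feynman-Kac weight goes back to
\cite[Section~4.2]{CDOTm}, and the idea of applying hypercontractivity
to a whole Feynman-Kac average is found in L\^e \cite{Le}.

The remaining tools also have a history. Centering a self-intersection
and estimating it in Fourier variables is due to Varadhan
\cite{Varadhan}. Martingale representations of Brownian
self-intersections are used by Hu, Nualart and Song \cite{HNS08} and, to
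prove a Wong-Zakai theorem, by Gu and Tsai \cite{GT}. Deducing
exponential integrability from a bounded low-frequency part and a small
high-frequency part is a classical device, in the spirit of Nelson
\cite{Nelson}; see Chen \cite{Chen} for Fourier methods in the rough
parabolic Anderson model. Our contribution is the fixed-frequency
estimate of Proposition~\ref{prop:mode} and the reduction of the whole
theorem to it.

\subsection{Strategy of the proof}

In both models the energy of a path is a Wiener integral $W(f)$, where
the function $f$ depends on the path. Up to an explicit deterministic
factor, the value of the field at a point is
\[
 \cZ(f)=E\bigl[\exp\bigl(W(f)-\tfrac12E\|f\|^2\bigr)\bigr],
\]
where $E$ averages over the path. We show that $\cZ$ is H\"older
continuous for a weak distance, on any class of random functions whose
high spatial frequencies contribute little to $\|f\|^2-E\|f\|^2$ and to
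the inner product of two independent copies
(Proposition~\ref{prop:stability}). The weak distance is easy to
estimate. This one statement therefore gives the convergence of
$U^\varepsilon$, the convergence of $\mathsf Z^N$, the equality of their
limits, and all the increment bounds.

The high frequencies are controlled through the identity
\[
 e^{iuS_j}=\cos u\cdot e^{iuS_{j-1}}
   +\sin u\cdot i(S_j-S_{j-1})e^{iuS_{j-1}}.
\]
It shows that $(e^{iuS_j})_j$ is a linear image of a sequence of
martingale differences of modulus one. In a quadratic form of such a
sequence the diagonal is deterministic, so centering removes it exactly.
What remains is an iterated martingale, whose $L^p$ norm is at most a
multiple of $p$ times a Hilbert-Schmidt norm. We make this computation
for the walk only; the Brownian bound follows by Fatou's lemma.

\subsection{Organization of the paper}

The statements are in Section~\ref{sec:setting}. The fixed-frequency
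estimate is proved in Section~\ref{sec:mode} and the continuity of $\cZ$
in Section~\ref{sec:stability}. Section~\ref{sec:paths} applies them to
the two models, Section~\ref{sec:remainders} computes the deterministic
factors, and Section~\ref{sec:conclusion} finishes the proof.
Appendix~\ref{app:FK} recalls why $U^\varepsilon$ is given by the
Feynman-Kac formula.

\section{Setting and main results}\label{sec:setting}

\subsection{The models and the main result}

Our standing assumption is
\begin{equation}\label{eq:range}
 H_0>\tfrac12,\qquad H_0+H_1>1,\qquad 2H_0+H_1<2.
\end{equation}
It is implied by \eqref{eq:old-range}, and it forces $H_0,H_1\in(0,1)$.
Put
\[
 \theta=H_0+H_1-1\in\bigl(0,\min\{\tfrac12,H_1\}\bigr),\qquad
 a=2H_0+H_1-1=H_0+\theta\in(\tfrac12,1).
\]

For $0<H<1$, let $\mu_H$ be the multiple of $|\xi|^{1-2H}\dd\xi$ for
which
\begin{equation}\label{eq:mu}
 \int_\R\frac{2(1-\cos x\xi)}{\xi^2}\,\mu_H(\mathrm d\xi)=|x|^{2H},
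 \qquad x\in\R,
\end{equation}
and let $\mm=\mu_{H_0}\otimes\mu_{H_1}$. The noise is an isonormal process
$W$, on a probability space $\Omega$ with expectation $\E$, over the
completion $\Hh$ of the real test functions on $\R^2$ for
\[
 \ip fg=\int_{\R^2}\widehat f\;\overline{\widehat g}\dd\mm,\qquad
 \widehat f(\lambda,\xi)=\int_{\R^2}e^{-i(\lambda s+\xi y)}f(s,y)\dd s\dd y.
\]
The temporal covariance is $K(s)=c_0|s|^{2H_0-2}$, with
$c_0=H_0(2H_0-1)$. The spatial covariance has the same form if
$H_1>\frac12$ and is $\delta_0$ if $H_1=\frac12$, as in \cite{Deya}.

\smallskip\noindent\textit{The continuous model.}
Let $\heat_v$ be the density of $\mathcal N(0,v)$, let
$\rho_\varepsilon(s,y)=\heat_{\varepsilon^4}(s)\heat_{\varepsilon^2}(y)$,
and set $\dot W^\varepsilon(z)=W(\rho_\varepsilon(z-\cdot))$. Let $B$ be a
standard Brownian motion on a separate probability space, with
expectation $E$. The counterterm is
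\[
 c^\varepsilon=\varepsilon^{2a-2}\int_0^\infty\phi(v)\dd v,\qquad
 \phi(v)=E\,\E\bigl[\dot W^1(v,B_v)\dot W^1(0,0)\bigr].
\]
We denote by $U^\varepsilon$ the classical solution of
\begin{equation}\label{eq:pde}
 \partial_tU^\varepsilon=\tfrac12\Delta U^\varepsilon
   +(\dot W^\varepsilon-c^\varepsilon)U^\varepsilon,\qquad
 U^\varepsilon_0\equiv1,
\end{equation}
that grows at most exponentially in $x$, uniformly on bounded time
intervals (see Lemma~\ref{lem:FK}).

\smallskip\noindent\textit{The discrete model.}
Let $\gamma_H(k)=\frac12(|k+1|^{2H}+|k-1|^{2H})-|k|^{2H}$, and let
$(\omega(n,j))_{n\ge1,\,j\in\mathbb Z}$ be a centered Gaussian array with
\begin{equation}\label{eq:omega}
 \E[\omega(n,j)\omega(m,k)]=\gamma_{H_0}(n-m)\gamma_{H_1}(j-k).
\end{equation}
Let $S$ be an independent simple symmetric random walk started at $0$,
whose expectation is also written $E$, and put
\[
 c_{\rm disc}=\frac12+\sum_{r=1}^\infty\gamma_{H_0}(r)q(r),\qquad
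 q(r)=E[\gamma_{H_1}(S_r)].
\]
The series is the limit of its partial sums; the finiteness of both
counterterms is checked in Section~\ref{sec:remainders}. At a
\emph{grid point} $(t,x)=(n/N,k/\sqrt N)$, with integers $n\ge0$ and $k$,
the partition field is
\[
 \mathsf Z^N_t(x)=e^{-c_{\rm disc}\,nN^{-a}}
 E\Bigl[\exp\Bigl(N^{-a/2}\sum_{j=1}^n\omega(n+1-j,k+S_j)\Bigr)\Bigr].
\]
Its bilinear interpolation to $[0,\infty)\times\R$ is written
$\Interp_N\mathsf Z^N$.

\begin{theorem}[Construction and approximation]\label{thm:main}
Under \eqref{eq:range}, there is a continuous, nonnegative,
$W$-measurable field $U$ on $[0,\infty)\times\R$, with $U_0\equiv1$, that
has the following properties for all compact
$\cK\subset[0,\infty)\times\R$ and all $1\le p<\infty$.
\begin{enumerate}
\item $U^\varepsilon\to U$ in $L^p(\Omega;C(\cK))$ as
$\varepsilon\downarrow0$.
\item $\Interp_N\mathsf Z^N\to U$ in law in
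$C_{\rm loc}([0,\infty)\times\R)$ as $N\to\infty$, and
\[
 \E\|\Interp_N\mathsf Z^N\|_{C(\cK)}^p\longrightarrow
 \E\|U\|_{C(\cK)}^p<\infty.
\]
\item When $2H_0+H_1>\frac53$, $U$ is the renormalized Stratonovich
solution of \cite[Definition~3.4]{CDOT}.
\end{enumerate}
\end{theorem}

\subsection{Convergence on a common Gaussian space}

Consider the intervals $I_n=(\frac{n-1}N,\frac nN]$ and
$J_k=[\frac k{\sqrt N},\frac{k+1}{\sqrt N})$. The left side of
\eqref{eq:mu} equals $\int|\widehat{\one_{[0,x]}}|^2\dd\mu_H$ for $x\ge0$.
By polarization, the array
\begin{equation}\label{eq:coupling}
 \omega(n,k)=N^{H_0+H_1/2}\,W(\one_{I_n\times J_k})
\end{equation}
thus has covariance \eqref{eq:omega}. Choosing this environment does not
change the law of $\Interp_N\mathsf Z^N$, and we do so from now on.

\begin{theorem}[Rate of convergence]\label{thm:rate}
Assume \eqref{eq:range} and \eqref{eq:coupling}. There is
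$\alpha=\alpha(H_0,H_1)>0$ such that, for $\cK$ and $p$ as above,
$0<\varepsilon<1$ and $N\ge1$,
\[
 \|U^\varepsilon-U\|_{L^p(\Omega;C(\cK))}\le C\varepsilon^\alpha,\qquad
 \|\Interp_N\mathsf Z^N-U\|_{L^p(\Omega;C(\cK))}\le CN^{-\alpha},
\]
where $C$ depends only on $H_0,H_1,p$ and $\cK$.
\end{theorem}

\subsection{Comments}

\begin{remark}[External results]\label{rk:tools}
Besides basic facts about Brownian motion and Gaussian fields, we use
two textbook theorems. Here $\|\cdot\|_p$ is the norm of $L^p(\Omega)$
and $\cE(f)=\exp(W(f)-\frac12\|f\|^2)$.

\emph{Hypercontractivity} \cite[Chapters~IV and~V]{Janson}. For $p\ge2$,
the Ornstein-Uhlenbeck operator that sends $\cE(\sqrt{p-1}\,f)$ to
$\cE(f)$ for all $f\in\Hh$ is a linear contraction from
$L^2(\Omega,\sigma(W))$ to $L^p(\Omega)$.

\emph{Kolmogorov's criterion} \cite[Section~1.4]{Kunita}. Let $D$ be a
continuous field on a compact rectangle $\cK\subset\R^2$ that vanishes at
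a fixed point. If $\|D(z)-D(z')\|_p\le M|z-z'|^\eta$ on $\cK$, with
$0<\eta\le1$ and $p\eta>2$, then
$\|\sup_\cK|D|\|_p\le C_{p,\eta,\cK}M$.

The results of \cite{CDOT} enter only in Theorem~\ref{thm:main}(3), which
is a statement about them.
\end{remark}

\begin{remark}[Scope]
We make no claim of optimality for the exponent $\alpha$ or for the
condition $H_0+H_1>1$. The proof never constructs the limiting
intersection functionals. Accordingly, we do not rederive the formulas
of \cite[Section~2.2]{Deya} that express the $\mathcal S$-transform and
the second moment of $U$ through them.
\end{remark}

\part{Proofs}

We write $|\cdot|_p$ for the $L^p$ norm under the path expectation $E$.
We fix $T\ge1$, set $\cK_T=[0,T]\times[-T,T]$, and use the $\ell^1$ norm
on $\R^2$. Constants $C$ may depend on $H_0,H_1$ and $T$; further
dependence is shown by a subscript. We shall use the formula
$\gamma_{H_0}(r)=\int_{-1}^1(1-|y|)K(r+y)\dd y$. It shows that
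$\gamma_{H_0}$ is positive and decreasing on $\{1,2,\dots\}$, and that
\begin{equation}\label{eq:gamma}
 \begin{split}
 \gamma_{H_0}(r)&=c_0r^{2H_0-2}\bigl(1+O(r^{-1})\bigr),\\
 \gamma_{H_0}(r-1)-\gamma_{H_0}(r)
   &=c_0(2-2H_0)r^{2H_0-3}\bigl(1+O(r^{-1})\bigr).
 \end{split}
\end{equation}

\section{Intersections at a fixed frequency}\label{sec:mode}

The following inequality is known (see Rio \cite{Rio} for the real
case). We include the usual proof.

\begin{lemma}[Martingale inequality]\label{lem:martingale}
If $d_1,\dots,d_n$ are bounded complex martingale differences and
$p\ge2$, then $|\sum_kd_k|_p^2\le(p-1)\sum_k|d_k|_p^2$.
\end{lemma}

\begin{proof}
By induction it suffices to show that
$|M+d|_p^2\le|M|_p^2+(p-1)|d|_p^2$ when $E[d\mid M]=0$ and $|M|_p>0$. Let
$\psi(s)=E|M+sd|^p$ for $s\in\R$. Jensen's inequality gives
$\psi\ge\psi(0)>0$, so $\psi'(0)=0$. By H\"older's inequality,
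\[
 \psi''(s)\le p(p-1)E\bigl[|M+sd|^{p-2}|d|^2\bigr]
 \le p(p-1)\psi(s)^{1-2/p}|d|_p^2.
\]
Hence $(\psi^{2/p})''\le\frac2p\psi^{2/p-1}\psi''\le2(p-1)|d|_p^2$, and we
integrate twice on $[0,1]$.
\end{proof}

\begin{proposition}[One frequency]\label{prop:mode}
Let $n\ge1$ and $u\in\R\setminus\pi\mathbb Z$. Let
$v=(e^{iuS_j})_{1\le j\le n}$, and let $\tilde v$ be an independent copy
of $v$. Let $G$ be a real symmetric matrix such that
$0\le G\le G^0:=(\gamma_{H_0}(j-k))_{1\le j,k\le n}$ as quadratic forms.
Then, for all $p\ge2$,
\[
 \bigl|v^*Gv-E[v^*Gv]\bigr|_p+\bigl|v^*G\tilde v\bigr|_p
 \le Cp\,n^{H_0+\theta/2}\,
   \bigl|\sin\tfrac u2\bigr|^{1-2H_0}\,|\sin u|^{\theta-1}.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: martingale expansion.}
Multiply $v$ and $\tilde v$ by two independent symmetric signs,
independent of the walks. This does not change the left-hand side. Put
$c=\cos u$ and
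\[
 \zeta_1=v_1,\qquad \zeta_j=i(S_j-S_{j-1})v_{j-1}\quad(2\le j\le n).
\]
These are martingale differences of modulus one; $\zeta_1$ is centered
because of the sign. Since $v_j=cv_{j-1}+\zeta_j\sin u$, we have
$v=M\zeta$ for a deterministic real matrix $M$, and likewise
$\tilde v=M\tilde\zeta$. As $E[\zeta\zeta^*]$ is the identity matrix,
\[
 MM^{\mathsf T}=E[vv^*]=(c^{|j-k|})_{j,k}=:\Sigma.
\]
Let $Q=M^{\mathsf T}GM\ge0$. Because $|\zeta_j|=1$,
\[
 v^*Gv-\tr Q=2\operatorname{Re}\sum_k\zeta_k\sum_{j<k}Q_{jk}\bar\zeta_j,
 \qquad
 v^*G\tilde v=\sum_k\tilde\zeta_k\sum_jQ_{jk}\bar\zeta_j.
\]
In both expressions the outer and the inner sums are sums of martingale
differences (for the second outer sum, include all of $\zeta$ in the
initial $\sigma$-field). In particular $E[v^*Gv]=\tr Q$. Two applications
of Lemma~\ref{lem:martingale} bound the left-hand side of the proposition
by $3p(\sum_{j,k}Q_{jk}^2)^{1/2}$. Moreover,
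\begin{equation}\label{eq:HS}
 \sum_{j,k}Q_{jk}^2\le\|Q\|_\op\tr Q
 \le\|G^0\|_\op\,\|\Sigma\|_\op\,\tr(G^0\Sigma).
\end{equation}

\smallskip\noindent\textit{Step 2: the three factors.}
The norm of a symmetric matrix is at most its largest absolute row sum.
With \eqref{eq:gamma}, this gives
\[
 \|G^0\|_\op\le Cn^{2H_0-1},\qquad
 \|\Sigma\|_\op\le\min\Bigl\{n,\frac{1+|c|}{1-|c|}\Bigr\}
 \le\min\Bigl\{n,\frac4{\sin^2u}\Bigr\}\le4n^\theta|\sin u|^{2\theta-2}.
\]
Next, $\tr(G^0\Sigma)=n+2\sum_{r=1}^{n-1}(n-r)\gamma_{H_0}(r)c^r$. If
$c\le0$, the terms of the sum alternate in sign and decrease in modulus,
so the sum is nonpositive. If $c>0$, it is at most
$Cn\sum_{r\ge1}r^{2H_0-2}e^{-r(1-c)}\le Cn(1-c)^{1-2H_0}$. In both cases
\[
 \tr(G^0\Sigma)\le Cn\bigl|\sin\tfrac u2\bigr|^{2-4H_0}.
\]
Inserting the three bounds in \eqref{eq:HS} proves the claim.
\end{proof}

\section{Continuity of renormalized path averages}\label{sec:stability}

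For $L\ge1$, split the inner product as
$\ip fg=\ip fg_{\le L}+\ip fg_{>L}$ by integrating separately over
$\{|\xi|\le L\}$ and $\{|\xi|>L\}$. The associated seminorms are
$\|\cdot\|_{\le L}$ and $\|\cdot\|_{>L}$.

A \emph{path function} is a bounded $\Hh$-valued random variable $f$ on
the path space. A tilde denotes an independent copy. We set
\[
 Y(f)=\|f\|^2-E\|f\|^2,\qquad
 \cZ(f)=E\bigl[e^{W(f)-\frac12E\|f\|^2}\bigr]
       =E\bigl[e^{\frac12Y(f)}\cE(f)\bigr],
\]
and we split $Y=Y_{\le L}+Y_{>L}$ in the same way. Since $f$ is bounded,
$\cZ(f)$ is a Bochner integral in each $L^p(\Omega)$.

\begin{definition}[Admissible path functions]
A path function $f$ is \emph{$A$-admissible} if, for all $L\ge1$ and
$p\ge2$,
\begin{align}
 \|f\|_{\le L}&\le AL\quad\text{almost surely},\label{eq:low}\\
 |Y_{>L}(f)|_p+|\ip f{\tilde f}_{>L}|_p&\le ApL^{-\theta}.\label{eq:high}
\end{align}
\end{definition}

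We compare two path functions on the same space by the pseudo-distance
\[
 d(f,g)=\sup_{L\ge1}L^{-2}\bigl(E\|f-g\|_{\le L}^2\bigr)^{1/2}.
\]

\begin{proposition}[H\"older continuity of $\cZ$]\label{prop:stability}
If $f$ and $g$ are $A$-admissible and $p\ge2$, then
\[
 \|\cZ(f)-\cZ(g)\|_p\le C_{A,p}\,d(f,g)^{\theta/7}.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: exponential moments.}
Let $\Xi$ be $Y(f)$ or $\ip f{\tilde f}$, and let $\beta>0$. Choose
$L\ge1$ with $e\beta AL^{-\theta}\le\frac12$. By \eqref{eq:low}, the
low-frequency part of $\Xi$ is at most $A^2L^2$ in modulus. For the
high-frequency part, expand the exponential and use \eqref{eq:high} and
$k!\ge(k/e)^k$. We obtain
\begin{equation}\label{eq:exp}
 E\bigl[e^{\beta|\Xi|}\bigr]
 \le e^{\beta A^2L^2}\Bigl(1+2\beta A+\sum_{k\ge2}2^{-k}\Bigr)
 \le C_{A,\beta}.
\end{equation}

\smallskip\noindent\textit{Step 2: reduction to two paths.}
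Let $V(f)=E[e^{Y(f)/2}\cE(\sqrt{p-1}\,f)]$. Hypercontractivity gives
$\|\cZ(f)-\cZ(g)\|_p\le\|V(f)-V(g)\|_2$. Let $(\tilde f,\tilde g)$ be an
independent copy of $(f,g)$. Since
$\E[\cE(\varphi)\cE(\varphi')]=e^{\ip\varphi{\varphi'}}$ for
$\varphi,\varphi'\in\Hh$,
\[
 \E[V(f)V(g)]=E\bigl[e^{F(f,\tilde g)}\bigr],\qquad
 F(f,\tilde g)=\tfrac12Y(f)+\tfrac12Y(\tilde g)+(p-1)\ip f{\tilde g}.
\]
Therefore
\[
 \|V(f)-V(g)\|_2^2
 =E\bigl[e^{F(f,\tilde f)}-e^{F(f,\tilde g)}\bigr]
 +E\bigl[e^{F(g,\tilde g)}-e^{F(g,\tilde f)}\bigr].
\]
By symmetry it is enough to bound the first term from above. The
inequality $e^x-e^y\le e^x(x-y)$, H\"older's inequality and
\eqref{eq:exp} show that it is at most
\begin{equation}\label{eq:two-terms}
 C_{A,p}\bigl(|Y(f)-Y(g)|_2+|\ip f{\tilde f-\tilde g}|_2\bigr).
\end{equation}

\smallskip\noindent\textit{Step 3: choice of the cutoff.}
Split both terms of \eqref{eq:two-terms} at a level $L\ge1$. By
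\eqref{eq:low},
\[
 \bigl|\|f\|_{\le L}^2-\|g\|_{\le L}^2\bigr|\le2AL\|f-g\|_{\le L},\qquad
 |\ip f{\tilde f-\tilde g}_{\le L}|\le AL\|\tilde f-\tilde g\|_{\le L},
\]
so the low frequencies contribute at most $3AL^3d(f,g)$ to the bracket.
The variables $Y_{>L}(f)$, $Y_{>L}(g)$ and $\ip f{\tilde f}_{>L}$ have
$L^2$ norm at most $2AL^{-\theta}$ by \eqref{eq:high}. So does
$\ip f{\tilde g}_{>L}$. Indeed, if $f',g'$ are the high-frequency parts
of $f,g$, the Cauchy-Schwarz inequality in the Hilbert tensor product
gives
\[
 E\bigl[\ip f{\tilde g}_{>L}^2\bigr]
 =\bigl\langle E[f'\otimes f'],E[g'\otimes g']\bigr\rangle
 \le|\ip f{\tilde f}_{>L}|_2\,|\ip g{\tilde g}_{>L}|_2.
\]
We have shown that, for all $L\ge1$,
\[
 \|\cZ(f)-\cZ(g)\|_p^2\le C_{A,p}\bigl(L^3d(f,g)+L^{-\theta}\bigr).
\]
If $d(f,g)=0$, let $L\to\infty$. Otherwise note that $d(f,g)\le2A$, take
$L=(2A/d(f,g))^{1/(3+\theta)}$, and use $2(3+\theta)\le7$.
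\end{proof}

\section{The path functions of the two models}\label{sec:paths}

\subsection{A common path space}

We build all the walks from $B$ by Skorokhod's embedding. Given $N$, let
$\tau_0=0$, let $\tau_{j+1}$ be the first time after $\tau_j$ at which
$|B-B_{\tau_j}|=N^{-1/2}$, and set $S_j=\sqrt NB_{\tau_j}$. This is a
simple symmetric walk. The increments of $(\tau_j)$ are independent, with
mean $N^{-1}$ and variance $\frac23N^{-2}$. It\^o's isometry thus gives,
for $r\ge0$,
\begin{equation}\label{eq:embedding}
 E\bigl|N^{-1/2}S_j-B_r\bigr|^2=E|\tau_j-r|
 \le\frac{\sqrt j}N+\Bigl|\frac jN-r\Bigr|.
\end{equation}

For $z=(t,x)$, define a random measure and its mollification by
\[
 h_z(\mathrm ds,\mathrm dy)
  =\one_{(0,t]}(s)\dd s\;\delta_{x+B_{t-s}}(\mathrm dy),\qquad
 h^\varepsilon_z=\rho_\varepsilon*h_z.
\]
For a grid point $z=(n/N,k/\sqrt N)$, define
\[
 h^N_z=\sqrt N\sum_{j=1}^n\one_{I_{n+1-j}\times J_{k+S_j}}.
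\]
Both $h^\varepsilon_z$ and $h^N_z$ are path functions, since
$\|h^\varepsilon_z\|\le t\|\rho_\varepsilon\|$ and $h^N_z$ takes finitely
many values. For a fixed path,
$W(h^\varepsilon_z)=\int_0^t\dot W^\varepsilon(s,x+B_{t-s})\dd s$, and by
\eqref{eq:coupling} $W(h^N_z)$ is the energy in the definition of
$\mathsf Z^N_t(x)$. With Lemma~\ref{lem:FK} and Fubini's theorem, we get
almost surely
\begin{equation}\label{eq:factorization}
 U^\varepsilon_t(x)=e^{R^\varepsilon_t}\cZ(h^\varepsilon_z),\qquad
 \mathsf Z^N_t(x)=e^{R^N_t}\cZ(h^N_z),
\end{equation}
where the deterministic remainders, which do not depend on $x$, are
\[
 R^\varepsilon_t=\tfrac12E\|h^\varepsilon_z\|^2-tc^\varepsilon,\qquad
 R^N_t=\tfrac12E\|h^N_z\|^2-c_{\rm disc}\,nN^{-a}.
\]

\subsection{Low frequencies}

Let $\cF$ be the Fourier transform in space alone, and let
$b(u)=\int_0^1e^{-iuy}\dd y$. Then $|b(u)|=|2\sin(u/2)/u|\le1$,
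$|b(u)-1|\le|u|$, and
\begin{equation}\label{eq:F}
 \begin{split}
 \cF h_z(s,\xi)&=\one_{(0,t]}(s)\exp\bigl(-i\xi(x+B_{t-s})\bigr),\\
 \cF h^N_z(s,\xi)&=\one_{(0,t]}(s)\,b(\xi/\sqrt N)
   \exp\bigl(-i\xi(x+N^{-1/2}S_{n+1-\lceil Ns\rceil})\bigr).
 \end{split}
\end{equation}
Since $K$ is integrable on $[-T,T]$, Young's inequality shows that, if
$\cF f(\cdot,\xi)$ is bounded and supported in $[0,T]$,
\begin{equation}\label{eq:time}
 \int_\R|\widehat f(\lambda,\xi)|^2\mu_{H_0}(\mathrm d\lambda)
 =\iint K(s-r)\cF f(s,\xi)\overline{\cF f(r,\xi)}\dd s\dd r
 \le C\int_0^T|\cF f(s,\xi)|^2\dd s.
\end{equation}
Also $\mu_{H_1}([-L,L])\le CL^2$ for $L\ge1$. Hence $\|\cdot\|_{\le L}$
and $d$ make sense for the measures $h_z$ too, and
\begin{equation}\label{eq:low-h}
 \|h_z\|_{\le L}\le CL,\qquad\|h^N_z\|_{\le L}\le CL\qquad(z\in\cK_T).
\end{equation}
Convolution with $\rho_\varepsilon$ multiplies Fourier transforms by
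$\widehat\rho_\varepsilon
=e^{-(\varepsilon^4\lambda^2+\varepsilon^2\xi^2)/2}\le1$, so it does not
increase these seminorms.

\begin{lemma}[Distances between path functions]\label{lem:distances}
Let $0<\varepsilon<1$, $N\ge1$ and $z,z'\in\cK_T$, the points being on the
grid wherever $h^N$ appears. Then
\begin{gather}
 d(h_z,h_{z'})^2+d(h^\varepsilon_z,h^\varepsilon_{z'})^2
   +d(h^N_z,h^N_{z'})^2\le C|z-z'|,\label{eq:d-increment}\\
 d(h^N_z,h_z)^2\le CN^{-1/2},\qquad
 d(h^\varepsilon_z,h_z)^2\le C\varepsilon^{4H_0-2}.\label{eq:d-approx}
\end{gather}
\end{lemma}

\begin{proof}
To get $d(f,g)^2\le C\delta$, it suffices to bound
$E\int|\widehat f-\widehat g|^2\mu_{H_0}(\mathrm d\lambda)$ by
$C\delta(1+\xi^2)$ for all $\xi$. By \eqref{eq:time}, in the unmollified
cases we may bound $E\int_0^T|\cF f-\cF g|^2\dd s$ instead.

For the pairs $(h_z,h_{z'})$ and $(h^N_z,h^N_{z'})$, formula \eqref{eq:F}
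and $|e^{iy}-e^{iy'}|\le|y-y'|$ bound the latter quantity by
$|t-t'|+T\xi^2(|x-x'|^2+|t-t'|)$. As mollification decreases $d$, this
proves \eqref{eq:d-increment}. For the pair $(h^N_z,h_z)$, the index
$j=n+1-\lceil Ns\rceil$ satisfies $j\le NT$ and $|j/N-(t-s)|\le1/N$. So
\eqref{eq:F} and \eqref{eq:embedding} give the bound $C\xi^2N^{-1/2}$.

Finally,
$|1-\widehat\rho_\varepsilon|^2
\le2|\varepsilon^2\lambda|^{2H_0-1}+2\varepsilon^2\xi^2$. The power of
$\lambda$ cancels the density of $\mu_{H_0}$. Plancherel's theorem and
\eqref{eq:time} then give
\[
 \int_\R|1-\widehat\rho_\varepsilon|^2|\widehat{h_z}|^2
       \mu_{H_0}(\mathrm d\lambda)
 \le C(\varepsilon^{4H_0-2}+\varepsilon^2\xi^2)
 \le C\varepsilon^{4H_0-2}(1+\xi^2).\qedhere
\]
\end{proof}

\subsection{High frequencies}

\begin{proposition}[Uniform admissibility]\label{prop:admissible}
There is $A=A(H_0,H_1,T)$ such that all the path functions
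$h^\varepsilon_z$ and $h^N_z$ with $z\in\cK_T$ are $A$-admissible.
\end{proposition}

\begin{proof}
Condition \eqref{eq:low} follows from \eqref{eq:low-h}, so we prove
\eqref{eq:high}.

\smallskip\noindent\textit{Step 1: the walk, with or without
mollification.}
Let $z=(n/N,x)\in\cK_T$ be a grid point, let $\varepsilon\ge0$, and put
$f=\rho_\varepsilon*h^N_z$, where $\rho_0$ is the Dirac mass. We may assume
$n\ge1$. The matrix
\[
 G^\varepsilon_{jk}=N^{2H_0}\int_\R e^{-\varepsilon^4\lambda^2}\,
   \widehat{\one_{I_{n+1-j}}}(\lambda)\,
   \overline{\widehat{\one_{I_{n+1-k}}}(\lambda)}\,
   \mu_{H_0}(\mathrm d\lambda),\qquad1\le j,k\le n,
\]
is real and symmetric. For $\varepsilon=0$ it is the matrix $G^0$ of
Proposition~\ref{prop:mode}, and $0\le G^\varepsilon\le G^0$ because
$0\le e^{-\varepsilon^4\lambda^2}\le1$. Substitute $\xi=\sqrt Nu$ and
write $v_u=(e^{iuS_j})_{j\le n}$. Since $N^{-2H_0}N^{1-H_1}=N^{-a}$,
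\[
 \ip f{\tilde f}_{>L}
 =N^{-a}\int_{|u|>L/\sqrt N}e^{-\varepsilon^2Nu^2}|b(u)|^2\,
     v_u^*G^\varepsilon\tilde v_u\;\mu_{H_1}(\mathrm du).
\]
The same formula with $v_u$ in place of $\tilde v_u$ gives
$\|f\|_{>L}^2$. By Minkowski's inequality, Proposition~\ref{prop:mode}
and $n\le NT$,
\[
 |Y_{>L}(f)|_p+|\ip f{\tilde f}_{>L}|_p
 \le Cp\,N^{-a+H_0+\theta/2}\int_{L/\sqrt N}^\infty
   \frac{|\sin(u/2)|^{3-2H_0}\,|\sin u|^{\theta-1}}{u^{1+2H_1}}\dd u.
\]
For $u\le1$ the integrand is at most
$Cu^{1-2H_0-2H_1+\theta}=Cu^{-1-\theta}$. For $u\ge1$ it is at most
$u^{-1-\theta}|\sin u|^{\theta-1}$, and the last factor is periodic and
locally integrable. Its integral over $(r,\infty)$ is therefore at most
$Cr^{-\theta}$ for every $r>0$. Since $a=H_0+\theta$, the right-hand side
is at most $CpN^{-\theta/2}(L/\sqrt N)^{-\theta}=CpL^{-\theta}$, uniformly
in $N$ and $\varepsilon$. The choice $\varepsilon=0$ settles the case of
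$h^N_z$.

\smallskip\noindent\textit{Step 2: Brownian motion.}
Fix $\varepsilon>0$ and $z\in\cK_T$. Take grid points $z_N\to z$ in
$\cK_T$, and let $f_N=\rho_\varepsilon*h^N_{z_N}$. By \eqref{eq:F} and
\eqref{eq:time}, for all $L'\ge1$,
\[
 E\|f_N-h^\varepsilon_z\|^2\le(L')^4\,d(h^N_{z_N},h_z)^2
   +C\int_{|\xi|>L'}e^{-\varepsilon^2\xi^2}\mu_{H_1}(\mathrm d\xi).
\]
Let $N\to\infty$, using Lemma~\ref{lem:distances}, and then
$L'\to\infty$. We find that $f_N\to h^\varepsilon_z$ in mean square, hence
almost surely along a subsequence. Each $f_N$ satisfies \eqref{eq:high}
by Step~1, and Fatou's lemma transfers the bound to $h^\varepsilon_z$.
\end{proof}

\section{The deterministic remainders}\label{sec:remainders}

Let $\nu=E|B_1|^{2H_1}$ and $\kappa=c_0H_1\nu$, and define
\begin{equation}\label{eq:R}
 R_t=-\frac{\kappa\,t^a}{a(1-a)}
    =-\int_0^\infty\min\{v,t\}\,\kappa v^{a-2}\dd v.
\end{equation}

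\begin{lemma}[Common limit of the remainders]\label{lem:remainders}
The integral defining $c^\varepsilon$ and the series defining
$c_{\rm disc}$ converge. For $t\in[0,T]$, taken on the grid in the second
inequality,
\[
 |R^\varepsilon_t-R_t|\le C\varepsilon^{2a},\qquad
 |R^N_t-R_t|\le CN^{-H_1/4}.
\]
\end{lemma}

\begin{proof}
\textit{Step 1: the continuous model.}
Put $x=B_w$ in \eqref{eq:mu}, take expectations and differentiate in
$w>0$. This gives
$\int e^{-w\xi^2/2}\mu_{H_1}(\mathrm d\xi)=H_1\nu w^{H_1-1}$, and so
\begin{equation}\label{eq:phi}
 \phi(v)=\int_{\R^2}e^{-\lambda^2-\xi^2}e^{-v(i\lambda+\xi^2/2)}\dd\mm
 =(K*\heat_2)(v)\,H_1\nu\,(v+2)^{H_1-1}.
\end{equation}
The function $\phi$ is bounded. As $v\to\infty$, we have
$\int K(v-y)\heat_2(y)\dd y=K(v)(1+O(v^{-1}))$, by the mean value theorem
on $|y|\le v/2$ and Gaussian decay elsewhere. Thus
$\phi(v)=\kappa v^{a-2}+O(v^{a-3})$, and $\phi$ is integrable.

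By scaling, the covariance of $\dot W^\varepsilon$ at lag $(v,B_v)$ has
mean $\varepsilon^{2a-4}\phi(v/\varepsilon^2)$. Hence
\[
 R^\varepsilon_t
 =\varepsilon^{2a-4}\int_0^t(t-v)\phi(v/\varepsilon^2)\dd v-tc^\varepsilon
 =-\varepsilon^{2a}\int_0^\infty\min\{v,t\varepsilon^{-2}\}\phi(v)\dd v.
\]
This is continuous in $t$. Since $R_t=\varepsilon^{2a}R_{t/\varepsilon^2}$,
comparison with \eqref{eq:R} gives
\[
 |R^\varepsilon_t-R_t|
 \le\varepsilon^{2a}\int_0^\infty v\,|\phi(v)-\kappa v^{a-2}|\dd v,
\]
and the integral is finite because $0<a<1$.

\smallskip\noindent\textit{Step 2: the discrete model.}
Let $m_r=E|S_r|^{2H_1}$. The definition of $\gamma_{H_1}$ says exactly
that $q(r)=m_{r+1}-m_r$. By \eqref{eq:embedding} with $N=1$, we may couple
$S$ and $B$ so that $E|S_r-B_r|^2\le\sqrt r$. The Cauchy-Schwarz and
Jensen inequalities then give
\[
 |m_r-\nu r^{H_1}|
 \le E\bigl[|S_r-B_r|^{H_1}\bigl(|S_r|^{H_1}+|B_r|^{H_1}\bigr)\bigr]
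 \le2r^{3H_1/4}.
\]
We sum by parts. The boundary term $\gamma_{H_0}(r)m_{r+1}=O(r^{a-1})$
tends to zero, and by \eqref{eq:gamma}, for $k\ge1$,
\begin{align*}
 w_k:=\sum_{r\ge k}\gamma_{H_0}(r)q(r)
 &=\sum_{r>k}\bigl(\gamma_{H_0}(r-1)-\gamma_{H_0}(r)\bigr)m_r
      -\gamma_{H_0}(k)m_k\\
 &=c_0\nu\Bigl(\frac{2-2H_0}{1-a}-1\Bigr)k^{a-1}+O(k^{a-1-H_1/4}).
\end{align*}
In particular the series converges. As $1-a=2-2H_0-H_1$, the coefficient
of $k^{a-1}$ is $\kappa/(1-a)$. For $t=n/N\le T$, \eqref{eq:omega} gives
$\frac12E\|h^N_z\|^2
=N^{-a}\bigl(\frac n2+\sum_{r=1}^{n-1}(n-r)\gamma_{H_0}(r)q(r)\bigr)$, and
therefore
\[
 R^N_t=-N^{-a}\sum_{k=1}^nw_k
 =-\frac{\kappa\,t^a}{a(1-a)}+O\bigl(N^{-a}n^{a-H_1/4}\bigr)
 =R_t+O(N^{-H_1/4}).\qedhere
\]
\end{proof}

\section{Conclusion: proof of Theorems~\ref{thm:main} and~\ref{thm:rate}}
\label{sec:conclusion}

\noindent\textit{Step 1: one family of continuous fields.}
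Let $\sigma,\sigma'$ be independent uniform variables on $[0,1)$, with
expectation $E'$. Round $z=(t,x)$ to the random grid point
\[
 [z]_N=\bigl(N^{-1}\lfloor Nt+\sigma\rfloor,\;
       N^{-1/2}\lfloor\sqrt Nx+\sigma'\rfloor\bigr).
\]
Then $(\Interp_NF)(z)=E'[F([z]_N)]$ for any $F$ on the grid, and
$|[z]_N-z|\le2N^{-1/2}$. Each coordinate of $[z]_N$ is a nondecreasing
function of the same coordinate of $z$, and $E'[z]_N=z$. Consequently
$E'|[z]_N-[z']_N|=|z-z'|$.

Let $\iota$ stand for either $\varepsilon\in(0,1)$ or an integer $N\ge1$.
Set $[z]_\varepsilon=z$, $\delta_\varepsilon=\varepsilon^{4H_0-2}$,
$\delta_N=N^{-1/2}$, and
\[
 X^\iota(z)=E'\bigl[\cZ(h^\iota_{[z]_\iota})\bigr].
\]
For $X^\varepsilon$ we take the version
$e^{-R^\varepsilon_t}U^\varepsilon_t(x)$ given by
\eqref{eq:factorization}. All the fields $X^\iota$ are then continuous,
nonnegative and equal to $1$ at $t=0$.

\smallskip\noindent\textit{Step 2: a Cauchy estimate.}
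Let $\eta=\theta/28$ and $p>2/\eta$. Apply
Propositions~\ref{prop:stability} and~\ref{prop:admissible} and
Lemma~\ref{lem:distances} on $\cK_{T+1}$, and average with $E'$, using
Jensen's inequality. For $z,z'\in\cK_T$ and all $\iota,\iota'$ we obtain
\[
 \|X^\iota(z)-X^\iota(z')\|_p\le C_p|z-z'|^{2\eta},\qquad
 \|X^\iota(z)-X^{\iota'}(z)\|_p
   \le C_p(\delta_\iota+\delta_{\iota'})^{2\eta}.
\]
For the second bound we used the triangle inequality for $d$ and
$d(h^\iota_{[z]_\iota},h_z)^2\le C\delta_\iota$. The increments of
$D=X^\iota-X^{\iota'}$ obey both bounds up to a factor $2$, and so they
obey their geometric mean:
\[
 \|D(z)-D(z')\|_p\le C_p(\delta_\iota+\delta_{\iota'})^\eta|z-z'|^\eta.
\]
Kolmogorov's criterion, applied to $X^\iota-1$ and to $D$, yields
\[
 \|X^\iota\|_{L^p(\Omega;C(\cK_T))}\le C_p,\qquad
 \|X^\iota-X^{\iota'}\|_{L^p(\Omega;C(\cK_T))}
   \le C_p(\delta_\iota+\delta_{\iota'})^\eta.
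\]
These bounds extend to all $p\ge1$ by monotonicity, and $T$ is arbitrary.
By completeness, $X^\varepsilon$ and $X^N$ therefore converge to one and
the same continuous, $W$-measurable field $X$ on $[0,\infty)\times\R$. It
satisfies $X\ge0$, $X(0,\cdot)=1$ and
\begin{equation}\label{eq:X-rate}
 \|X^\iota-X\|_{L^p(\Omega;C(\cK_T))}\le C_p\delta_\iota^\eta.
\end{equation}

\smallskip\noindent\textit{Step 3: restoring the remainders.}
Define $U_t(x)=e^{R_t}X(t,x)$. Rounding moves $t$ by at most $1/N$, and
thus moves $R_t$ by at most $CN^{-a}$. Since $\cZ\ge0$,
\eqref{eq:factorization} and Lemma~\ref{lem:remainders} give, on $\cK_T$,
\[
 |U^\varepsilon-e^{R_t}X^\varepsilon|\le C\varepsilon^{2a}X^\varepsilon,
 \qquad
 |\Interp_N\mathsf Z^N-e^{R_t}X^N|\le CN^{-H_1/4}X^N.
\]
Together with \eqref{eq:X-rate}, this proves Theorem~\ref{thm:rate}.
Assertions (1) and (2) of Theorem~\ref{thm:main} follow, because (2)
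involves only the law of $\Interp_N\mathsf Z^N$.

\smallskip\noindent\textit{Step 4: identification when
$2H_0+H_1>\frac53$.}
By \cite[Theorems~2.11 and~3.3, Definition~3.4]{CDOT}, the solution
defined there on $[0,T]$ is the almost sure limit, in a supremum norm
with exponential spatial weight, of the classical solutions of
\eqref{eq:pde} along $\varepsilon=2^{-n}$, with $c^\varepsilon$ replaced by
$\varepsilon^{2a-2}\mathcal J$, where
\[
 \mathcal J=\int_{\R^2}\frac{e^{-\lambda^2-\xi^2}}{i\lambda+\xi^2/2}\dd\mm.
\]
This integral converges absolutely. Indeed
$\int|i\lambda+\xi^2/2|^{-1}\mu_{H_0}(\mathrm d\lambda)=C|\xi|^{2-4H_0}$
by scaling, and $\int e^{-\xi^2}|\xi|^{1-2a}\dd\xi<\infty$. By
\eqref{eq:phi} and dominated convergence,
\[
 \int_0^r\phi(v)\dd v=\int_{\R^2}e^{-\lambda^2-\xi^2}\,
   \frac{1-e^{-r(i\lambda+\xi^2/2)}}{i\lambda+\xi^2/2}\dd\mm
 \longrightarrow\mathcal J\qquad(r\to\infty).
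\]
So the two counterterms are equal, and by the uniqueness in
Lemma~\ref{lem:FK} the approximations of \cite{CDOT} are the fields
$U^{2^{-n}}$. These converge to $U$ in probability, locally uniformly.
The two limits agree, which is assertion (3). \qed

\part{Appendix}
\appendix

\section{The Feynman-Kac formula for the mollified noise}\label{app:FK}

\begin{lemma}[Classical solution]\label{lem:FK}
Let $\varepsilon>0$ and $V=\dot W^\varepsilon-c^\varepsilon$. Almost surely,
for every $T$, equation \eqref{eq:pde} has exactly one classical solution
on $[0,T]\times\R$ with at most exponential growth in $x$, namely
\[
 U^\varepsilon_t(x)
 =E\Bigl[\exp\Bigl(\int_0^tV(t-r,x+B_r)\dd r\Bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
The argument is standard. The stationary Gaussian field $V$ has a smooth
version, since its spectral measure has moments of all orders. For any
derivative $\partial^\beta V$ and any integer $T$, stationarity and
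Sobolev's inequality show that
\[
 \sum_{k\in\mathbb Z}\frac1{1+k^2}\,
   \sup_{[0,T]\times[k,k+1]}|\partial^\beta V|^2
\]
has finite expectation. Hence, almost surely, $V$ and all its derivatives
grow at most linearly in $x$ on bounded time intervals. Fix such a
realization, and let $u$ be the expectation in the statement.

The variable $B^*=\sup_{[0,T]}|B|$ has all exponential moments. We may
therefore differentiate under $E$, and $u$, $\partial_xu$ and
$\partial_x^2u$ are continuous with at most exponential growth. Write
$V_r=V(t-r,x+B_r)$. The identity
$e^{\int_0^tV_r\dd r}=1+\int_0^tV_re^{\int_r^tV_s\dd s}\dd r$ and the
Markov property give
\[
 u(t,\cdot)=1+\int_0^t\heat_{t-s}*(Vu)(s,\cdot)\dd s.
\]
This is Duhamel's formula with a source that is twice continuously
differentiable in $x$, with exponential bounds. So $u$ is a classical
solution.

If $w$ is any classical solution with exponential growth, It\^o's formula
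shows that $w(t-r,x+B_r)\exp(\int_0^rV_s\dd s)$, $0\le r<t$, is a local
martingale. It is dominated by $C'e^{C'B^*}$ for some finite $C'$, so its
expectation is constant. Letting $r\uparrow t$ gives $w(t,x)=u(t,x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKQ} T.~Alberts, K.~Khanin and J.~Quastel,
\emph{The intermediate disorder regime for directed polymers in dimension
$1+1$}, Ann. Probab. \textbf{42} (2014).

\bibitem{Chen} X.~Chen,
\emph{Parabolic Anderson model with rough or critical Gaussian noise},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{55} (2019).

\bibitem{CDOT} X.~Chen, A.~Deya, C.~Ouyang and S.~Tindel,
\emph{A $K$-rough path above the space-time fractional Brownian motion},
Stoch. Partial Differ. Equ. Anal. Comput. \textbf{9} (2021);
arXiv:2009.03426.

\bibitem{CDOTm} X.~Chen, A.~Deya, C.~Ouyang and S.~Tindel,
\emph{Moment estimates for some renormalized parabolic Anderson models},
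Ann. Probab. \textbf{49} (2021); arXiv:2003.14367.

\bibitem{Deya} A.~Deya,
\emph{Construction and discrete approximation of the renormalized
fractional parabolic Anderson model}, arXiv:2611.18812 (2026).

\bibitem{GT} Y.~Gu and L.-C.~Tsai,
\emph{Another look into the Wong-Zakai theorem for stochastic heat
equation}, Ann. Appl. Probab. \textbf{29} (2019); arXiv:1801.09164.

\bibitem{HNS08} Y.~Hu, D.~Nualart and J.~Song,
\emph{Integral representation of renormalized self-intersection local
times}, J. Funct. Anal. \textbf{255} (2008); arXiv:0806.3706.

\bibitem{HNS} Y.~Hu, D.~Nualart and J.~Song,
\emph{Feynman-Kac formula for heat equation driven by fractional white
noise}, Ann. Probab. \textbf{39} (2011); arXiv:0906.3076.

\bibitem{Janson} S.~Janson, \emph{Gaussian Hilbert Spaces},
Cambridge University Press, 1997.

\bibitem{Kunita} H.~Kunita,
\emph{Stochastic Flows and Stochastic Differential Equations},
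Cambridge University Press, 1990.

\bibitem{Le} K.~L\^e, \emph{A remark on a result of Xia Chen},
Statist. Probab. Lett. \textbf{118} (2016); arXiv:1509.08120.

\bibitem{Nelson} E.~Nelson, \emph{A quartic interaction in two
dimensions}, in: Mathematical Theory of Elementary Particles, MIT Press,
1966.

\bibitem{RSW} G.~Rang, J.~Song and M.~Wang,
\emph{Scaling limit of a long-range random walk in time-correlated random
environment}, arXiv:2210.01009.

\bibitem{Rio} E.~Rio,
\emph{Moment inequalities for sums of dependent random variables under
projective conditions}, J. Theoret. Probab. \textbf{22} (2009), 146--163.

\bibitem{Varadhan} S.~R.~S.~Varadhan, Appendix to K.~Symanzik,
\emph{Euclidean quantum field theory}, in: Local Quantum Theory
(R.~Jost, ed.), Academic Press, 1969.

\end{thebibliography}
\end{document}
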